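\documentclass[11pt]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Twr}{\mathbf{T}^{\mathrm{wr}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Evolving acyclic mappings]{The scaling limit of evolving acyclic mappings}
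\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans and Lidman considered the Markov chain that resamples one value of an acyclic mapping at each step. They built a candidate for its scaling limit from a Dirichlet form and left convergence open. We construct the limit from every compact weighted real tree whose root is in the support of the weight, and we prove that the chain converges to it in the Gromov--Prohorov sense. The condition on the root is necessary. Convergence holds in the stronger Gromov--Hausdorff--Prohorov sense under an integral condition on covering numbers, and this condition is sharp. The limit is the unique solution of a martingale problem, and it agrees with the process of Evans and Lidman up to a factor of two in time. Contrary to their heuristics, the stationary chain converges to a process whose stationary law is that of the Brownian continuum random tree. Their stationary law, which comes from the reflected Brownian bridge, arises from a different initial condition and is not ergodic.
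\end{abstract}
\maketitle

\section{Introduction}
\label{S:intro}

Call a mapping $\varphi$ of $[n]:=\{1,\ldots,n\}$ into itself \emph{acyclic} if all its periodic points are fixed points. Such a mapping is the same thing as a tree on $\{0,1,\ldots,n\}$ rooted at $0$: the parent of $i$ is $\varphi(i)$ when $\varphi(i)\ne i$, and is $0$ otherwise. Make each edge a segment of length $n^{-1/2}$, put the uniform probability measure on the vertices, and write $T(\varphi)$ for the resulting weighted rooted real tree ($\R$-tree).

Evans and Lidman \cite{EL} studied the following Markov chain $\varphi_0,\varphi_1,\ldots$ of acyclic mappings. Pick $i\in[n]$ uniformly, detach the subtree formed by $i$ and its descendants, and give $i$ a new parent chosen uniformly from the vertices outside that subtree. Put
\[
X^n_t:=T(\varphi_{\lfloor t\sqrt n\rfloor}),\qquad t\ge0 .
\]
They predicted that $X^n$ converges to a process in which subtrees are pruned at a rate given by the length measure and regrafted at points sampled from the weight. Their main theorem provides a Hunt process with these jumps on the space $\Twr$ of weighted rooted compact $\R$-trees. It is symmetric with respect to the law $\bP$ of the tree coded by twice a reflected Brownian bridge, and the construction determines it only outside an exceptional set of initial states. They point out that they have no definition for all initial states, no Feller property and no limit theorem. We supply all three.

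\begin{itemize}
\item There is a strong Markov process $X$ with the predicted dynamics, defined from every tree that has finite mean height and whose root lies in the support of the weight. Its law is continuous in the initial tree. Whenever $X^n_0$ converges to such a tree in the Gromov--Prohorov topology, $X^n$ converges to $X$ (Theorem~\ref{T:GP}). For every compact tree that violates the condition on the root, the conclusion fails (Proposition~\ref{P:root}).
\item Let $N(T,\eta)$ be the number of balls of radius $\eta$ needed to cover $T$. The convergence takes place in $\Twr$ if
\begin{equation}\label{E:intro}
\int_0^{1/2}\frac{\log N(T,\eta)}{\log(1/\eta)}\,\dd\eta
\end{equation}
converges uniformly along the initial trees (Theorem~\ref{T:GHP}). This is sharp: every monotone bound on $\log N$ for which the integral diverges is met, up to a term $\log(1/\eta)$, by a compact tree from which $X$ becomes unbounded at once (Proposition~\ref{P:sharp}).
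\item The process $X$ is the only solution of a martingale problem (Theorem~\ref{T:MP}). The two Dirichlet forms introduced in \cite{EL} coincide, and the Hunt process of \cite{EL} is $(X_{2t})_{t\ge0}$ (Theorem~\ref{T:form}).
\end{itemize}

One part of the prediction needs correcting. It is asserted without proof in \cite{EL} that the tree of a uniform acyclic mapping has limit law $\bP$. However, that tree is a uniform labeled tree, and so it converges to the Brownian continuum random tree \cite{Ald}. The theorems of \cite{EL} are not affected. We show in Theorem~\ref{T:main} that the stationary chain converges to $X$ started from the continuum random tree, and that the law $\bP$ is obtained by starting from a uniform \emph{unrestricted} mapping and turning its periodic points into fixed points. Both laws are reversible for $X$. Under $\bP$ the local time at the root is conserved (Corollary~\ref{C:conserved}). We do not determine all the invariant laws.

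The closest earlier work, besides \cite{EL}, is the construction by Evans and Winter \cite{EW} of an unrooted prune and regraft process, also by Dirichlet forms and without a limit theorem. Evans, Pitman and Winter \cite{EPW} built root growth with regrafting from Poisson cuts on the tree and proved convergence of the Aldous--Broder chain. L\"ohr, Voisin and Winter \cite{LVW} proved an invariance principle for pure pruning. We borrow the use of Poisson cuts from these two papers. In both, finite subtrees can be followed on their own. Here a subtree is regrafted at a new random point, whose position depends on further cuts, and the rule that forbids cycles depends on the whole tree. As in Harris's graphical method for particle systems, we show that the cuts that can influence a given point form a finite cluster.

Our compactness proof is a chaining argument in the manner of Dudley; compare \cite{CH,BR} for trees built by gluing segments. Polynomial test functions for tree-valued martingale problems come from \cite{GPW13}, and our uniqueness proof is modeled on Kato's inequality. Other dynamics on continuum trees are studied in \cite{LMW,FPRW,CM}.

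\section{Weighted $\R$-trees}
\label{S:trees}

A \emph{tree} $T=(T,d,\rho,\nu)$ is a complete separable $\R$-tree with a root $\rho$ and a Borel probability measure $\nu$, the \emph{weight}. We write $|x|:=d(\rho,x)$, $x\wedge y$ for the last common ancestor of $x$ and $y$, and $\langle Y\rangle:=\bigcup_{y\in Y}[\rho,y]$ for the subtree spanned by $Y$. The length measure is $\mu$, the subtree above $v$ is $S_v:=\{x:v\in[\rho,x[\,\}$, and the mean height is $h(T):=\int|x|\,\nu(\dd x)$. If $R$ is a closed subtree containing $\rho$, Fubini's theorem gives
\begin{equation}\label{E:fubini}
\int_{T\setminus R}\nu(S_v)\,\mu(\dd v)=\int d(x,R)\,\nu(\dd x).
\end{equation}
In particular $\int\nu(S_v)\,\mu(\dd v)=h(T)$. For $w\notin S_v$, let $T^{v,w}$ be the tree obtained by moving $S_v$ to $w$. It has the same points, root, weight and length measure as $T$. The distance between $x\in S_v$ and $y\notin S_v$ becomes $d(x,v)+d(w,y)$, and other distances are unchanged.

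Put $x_0:=\rho$ and $D_k:=(d(x_i,x_j))_{0\le i,j\le k}$. A \emph{polynomial} is a function
\[
\Phi(T)=\int g(D_k)\,\nu(\dd x_1)\cdots\nu(\dd x_k)
\]
with $g$ bounded and Borel. We call it \emph{Lipschitz} if $g$ is also Lipschitz. Let $\bM$ be the space of trees, where two trees are identified if all polynomials agree on them. This happens exactly when the closures of $\langle\supp\nu\rangle$ are isometric by a map preserving root and weight. The Lipschitz polynomials, and indeed countably many of them, generate the \emph{Gromov--Prohorov} topology on $\bM$. This topology is Polish, and $T_n\to T$ if and only if the trees can be embedded isometrically in one Polish metric space so that $\rho_n\to\rho$ and $\nu_n\to\nu$ weakly. See \cite{GPW09} and \cite[Section 2.1]{LVW}. Our state space is
\[
\bS:=\{T\in\bM:\ \rho\in\supp\nu,\ h(T)<\infty\}.
\]

Let $\Twr$ be the space of compact trees up to isometries of the whole tree that preserve root and weight. The topology used in \cite{EW,EL} is that of the Gromov--Hausdorff--Prohorov metric $d_{\mathrm{GHP}}$; see \cite[Section 6]{Mie}. Here $d_{\mathrm{GHP}}(T,T')$ is the infimum of those $r$ for which some correspondence between $T$ and $T'$ pairs the roots, has distortion at most $2r$, and has mass at least $1-r$ under some coupling of the weights. A convergent sequence can be embedded in one compact metric space so that the trees, roots and weights all converge. The natural map $\Twr\to\bM$ is continuous. It is injective on the Borel set of trees whose weight has full support, and hence is a Borel isomorphism of that set onto its image.

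\begin{lemma}\label{L:net}
Let $(a_i)$ and $(a_i')$ be finite $\eps$-nets of $T,T'\in\Twr$, with $a_0,a_0'$ the roots and $|d(a_i,a_j)-d'(a_i',a_j')|\le\eps$ for all $i,j$. If a coupling of the weights gives mass at least $1-\eps$ to
\[
\{(x,x'):\ \textstyle\max_i|d(x,a_i)-d'(x',a_i')|\le2\eps\},
\]
then $d_{\mathrm{GHP}}(T,T')\le3\eps$.
\end{lemma}

\begin{proof}
The displayed set contains $(x,a_i')$ when $d(x,a_i)\le\eps$, and symmetrically, so it is a correspondence. If it contains $(x,x')$ and $(y,y')$, choose $i$ with $d(x,a_i)\le\eps$. Then $d'(x',a_i')\le3\eps$, and so $|d(x,y)-d'(x',y')|\le6\eps$.
\end{proof}

Every element of $\bM$, and every element of $\Twr$, is the limit of a sequence $T(\varphi^n)$ with $\varphi^n$ an acyclic mapping of $[n]$. Indeed, by a diagonal argument it suffices to treat a tree with finitely many edges and a finitely supported weight. Round its lengths to multiples of $n^{-1/2}$, which uses $O(\sqrt n)$ vertices, and attach the remaining vertices as leaves at the atoms in the right proportions.

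\section{A Poisson construction}
\label{S:construction}

Fix a tree $T$ with $\rho\in\supp\nu$ and $h(T)<\infty$. Take a Poisson process on $T\times\R_+$ with intensity $\mu(\dd v)\otimes\dd\tau$. We call its atoms \emph{cuts}; a cut has a position $v$ and a time $\tau$. Give each cut an independent sequence of \emph{trial points}, i.i.d.\ with law $\nu$. At time $\tau$ we want to move the subtree currently above $v$ to the first trial point outside that subtree. This trial point is the \emph{target} of the cut.

We treat the chain at the same time. A \emph{lattice tree} has finitely many edges, all of one length $\theta$, and a weight that is carried by the vertices and charges the root. In the \emph{lattice version} of the dynamics, a cut detaches the edge that contains it at the lower end of that edge. The edge and everything above it are then attached at the target. In this version ``point'' means vertex. Started from $T(\varphi)$, the lattice version is the chain of Section~\ref{S:intro} with steps taken at the times of a Poisson process of rate $\sqrt n$. Everything in this section applies to both versions.

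Let $\Pi_t(x)$ be the set of cuts with position in $[\rho,x]$ and time at most $t$. Put
\[
T^*:=\{x:\ \#\Pi_t(x)<\infty\text{ for all }t\},\quad
O_t:=\{x:\ \Pi_t(x)=\emptyset\},\quad m_t:=\nu(O_t).
\]
Since $\EE\int\#\Pi_t(x)\,\nu(\dd x)=t\,h(T)$, almost surely $T^*$ has full weight and contains all the trial points. It also contains the skeleton, which is covered by countably many segments.

\begin{lemma}\label{L:mass}
Fix $z\in\supp\nu$ and $t>0$. Almost surely, for every $\eps>0$, the set of $x$ with $d(z,x)<\eps$ such that $[z,x]$ contains no cut up to time $t$ has positive weight. In particular, $m_t>0$.
\end{lemma}

\begin{proof}
The expected proportion of the weight of the ball of radius $\eps$ that lies outside this set is at most $t\eps$. So the set is null with probability at most $t\eps$. This event increases as $\eps$ decreases, and hence it has probability zero.
\end{proof}

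\begin{definition}
Fix $t$ and consider only cuts with time at most $t$. The \emph{candidates} of a cut are its trial points up to and including the first one in $O_t$. Write $c\to c'$ if $c'\in\Pi_t(w)$ for some candidate $w$ of $c$. The \emph{cluster} $C_t(x)$ of $x\in T^*$ consists of $\Pi_t(x)$ and all cuts that can be reached from it by following arrows. Let $F_t(x)$ be the subtree spanned by $x$ and the candidates of the cuts in $C_t(x)$.
\end{definition}

Let $\EE'$ denote expectation given the positions and times of all the cuts. Under $\EE'$ the candidates of distinct cuts are independent, and Wald's identity gives, for $f\ge0$,
\begin{equation}\label{E:wald}
\EE'\sum_{w\text{ a candidate of }c}f(w)=\frac1{m_t}\int f\,\dd\nu .
\end{equation}

\begin{lemma}\label{L:cluster}
Almost surely, for all $t$, every cluster is finite and
\[
\int\bigl(\#C_t(x)+\mu(F_t(x))\bigr)\,\nu(\dd x)<\infty .
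\]
\end{lemma}

\begin{proof}
By monotonicity we may fix $t$. Dominated convergence provides a finite set $\Gamma$ of cuts, depending only on positions and times, such that
\[
\int\#(\Pi_t(x)\setminus\Gamma)\,\nu(\dd x)\le m_t/2 .
\]
By \eqref{E:wald}, the $\EE'$-expected number of arrows from a given cut to cuts outside $\Gamma$ is at most $1/2$. Hence the expected number of chains $c_0\to\cdots\to c_r$ of distinct cuts, with $c_0$ given and $c_1,\ldots,c_r\notin\Gamma$, is at most $2^{-r}$. Thus each of the countably many cuts leads to only finitely many others.

Every member of $C_t(x)$ is the end of such a chain with $c_0\in\Pi_t(x)\cup\Gamma$, so
\[
\EE'\#C_t(x)\le2(\#\Pi_t(x)+\#\Gamma).
\]
The event $\{c\in C_t(x)\}$ does not depend on the trial points of $c$. So \eqref{E:wald} also gives $\EE'\mu(F_t(x))\le|x|+m_t^{-1}h(T)\,\EE'\#C_t(x)$. Both bounds are $\nu$-integrable.
\end{proof}

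Say that a subtree spanned by finitely many points of $T^*$ is \emph{$t$-closed} if it contains the candidates of each of its cuts up to time $t$. Finite unions of the $F_t(x)$ are $t$-closed. In a $t$-closed subtree $F$ we can carry out the finitely many cuts in order of time. Each cut finds its target among its candidates, because a point of $O_t$ is never above a cut.

Suppose that $F\subset F'$ are both $t$-closed. By induction over the cuts of $F'$, the set $F$ remains a subtree of $F'$ containing the root, a cut outside $F$ does not change distances within $F$, and a cut in $F$ has the same target in $F$ as in $F'$. We therefore obtain consistent metrics $d_s$, $s\ge0$, on $T^*$, with left limits $d_{s-}$.

\begin{definition}
Let $X_s$ be the completion of $(T^*,d_s)$, with root $\rho$ and weight $\nu$. Define $X_{s-}$ from $d_{s-}$ in the same way.
\end{definition}

The space $(T^*,d_s)$ is a directed union of $\R$-trees. It is also a countable union of Borel sets on each of which $d_s=d$. Hence $X_s$ is a tree in our sense. Its length measure is the image of $\mu$, because this is so in each closed subtree. The tree $X_s$ is determined by the cuts up to time $s$ and their trial points.

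The segment from $x$ to the root at time $s\le t$, which we call the \emph{line} of $x$, is traced as follows. Descend in $T$ from $x$ until a cut with time at most $s$ is met, jump to its target, and repeat. (In the lattice version, finish the edge containing the cut and jump to the target of the latest such cut on that edge.) The cuts used by a line are distinct, and consecutive ones are joined by arrows.

\begin{proposition}\label{P:paths}
Almost surely, $X$ has c\`adl\`ag paths in $\bS$ with left limits $X_{s-}$, and $\sup_{s\le t}h(X_s)<\infty$ for all $t$. It has no fixed times of discontinuity. If $\nu$ has full support in $T$, then almost surely it has full support in every $X_s$.
\end{proposition}

\begin{proof}
For $s\le t$ we have $d_s(\rho,x)\le\mu(F_t(x))$, so Lemma~\ref{L:cluster} bounds the mean height. Points of $O_t$ keep their heights, so the root stays in the support by Lemma~\ref{L:mass}. The same holds for $d_{s-}$. For $x,y\in T^*$, the function $s\mapsto d_s(x,y)$ is a right-continuous step function that jumps only at times of cuts. Dominated convergence for polynomials gives the path properties.

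For the last claim, apply Lemma~\ref{L:mass} to a countable set of points $z$ that is dense in each segment $[\rho,x]$. Such a set is dense for every $d_s$.
\end{proof}

\section{Convergence of sampled subtrees}
\label{S:GP}

Let $T$ be as in Section~\ref{S:construction}. Let $T_n$ be either lattice trees with $\theta_n\to0$, run with the lattice version, or trees in $\bS$, run with the continuum version. Write $\hat X^n$ for the process started from $T_n$, and mark the associated objects with a superscript $n$. We consider two cases.
\begin{itemize}
\item[(a)] $T_n\to T$ in $\bM$. We replace $T$ by the closure of $\langle\supp\nu\rangle$, which does not change $X$ as a process in $\bM$, and put $E:=\supp\nu$.
\item[(b)] $T_n\to T$ in $\Twr$. We put $E:=T$.
\end{itemize}
Embed the trees in one space as in Section~\ref{S:trees}. A \emph{tracked point} is a point $y\in E$ together with points $y^n\in T_n$ that converge to $y$. Fix a countable collection of tracked points that includes the root and a sequence $z_1,z_2,\ldots$ dense in $E$. By Skorohod's representation there is also a random tracked point, a \emph{coupled sample}, for which $y$ has law $\nu$ and $y^n$ has law $\nu_n$.

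Put $b_1:=0$ and $b_k:=\max_{i<k}|z_k\wedge z_i|$, and define $b_k^n$ likewise. For each $k$ take an independent unit rate Poisson process of pairs $(u,\tau)\in\R_+^2$. If $b_k<u<|z_k|$, the \emph{label} $(k,u,\tau)$ gives a cut of $T$ at time $\tau$, at height $u$ on $[\rho,z_k]$. If $b_k^n<u<|z_k^n|$, it gives a cut of $T_n$ in the same way. This produces all the cuts of $T$. On the part of $T_n$ outside $\bigcup_k[\rho_n,z_k^n]$ we use independent cuts.

The trial points of each label are independent coupled samples. Add these, and one further sequence of independent coupled samples, to the collection of tracked points.

\begin{lemma}\label{L:coupling}
Fix $t$. Then $m_t^n\to m_t$ in probability. Let $Y$ be an almost surely finite random subset of the collection of tracked points. With probability tending to one, the cuts up to time $t$ in $\langle Y\rangle$ and in $\langle Y^n\rangle$ have the same labels and the same numbers of candidates. Moreover,
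\[
\sup_{s\le t}\ \max_{a,b\in Y}\,|d_s^n(a^n,b^n)-d_s(a,b)|\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
Let $y$ be a deterministic tracked point. The label $(k,u,\tau)$ gives a cut on $[\rho,y]$ exactly when $b_k<u<|z_k\wedge y|$. So for every $K$ the expected size of the symmetric difference of $\Pi_t^n(y^n)$ and $\Pi_t(y)$, as sets of labels, is at most $t$ times
\[
\sum_{k\le K}\Bigl(|b_k^n-b_k|+\bigl||z_k^n\wedge y^n|-|z_k\wedge y|\bigr|\Bigr)
+d^n(y^n,\langle z^n_1,\ldots,z^n_K\rangle)+d(y,\langle z_1,\ldots,z_K\rangle).
\]
All the terms are continuous functions of finitely many distances. Letting $n\to\infty$ and then $K\to\infty$ shows that
\begin{equation}\label{E:labels}
\PP\{\Pi^n_t(y^n)=\Pi_t(y)\}\to1 .
\end{equation}
By independence, \eqref{E:labels} holds for each member of our countable collection, and hence simultaneously on any almost surely finite subset. Applied to a coupled sample, it gives $\EE|m_t^n-m_t|\to0$.

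Let $Y'$ consist of $Y$ and the candidates of all cuts in the clusters of the points of $Y$. It is finite by Lemma~\ref{L:cluster}. With probability tending to one, $\Pi_t^n(a^n)=\Pi_t(a)$ for all $a\in Y'$. The cuts concerned then have the same candidates in both trees. They also have the same times and the same heights. These heights are distinct, so in the lattice case the cuts lie on different edges once $n$ is large.

Whether the line of $a\in Y'$ passes through a given cut is determined by the labels, the sets $\Pi_t(a')$ for $a'\in Y'$, and the earlier targets. By induction over the cut times, each cut has the same target in both trees and each line uses the same cuts. Now follow the lines of $a$ and $b$ until they merge. This expresses $d_s(a,b)$ as one distance $d(a',b')$ plus finitely many terms $|w|-u$, where $a',b',w\in Y'$ and $u$ is the height of a cut. The same expression gives $d_s^n(a^n,b^n)$, with an error of at most $\theta_n$ per term in the lattice case. The terms converge, and only finitely many expressions occur for $s\le t$.
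\end{proof}

Write $D(\R_+,\bM)$ and $D(\R_+,\Twr)$ for the Skorohod spaces.

\begin{theorem}\label{T:GP}
\begin{itemize}
\item[(i)] If $X_0^n$ is deterministic and converges in $\bM$ to $T\in\bS$, then $X^n$ converges in distribution in $D(\R_+,\bM)$ to $X$ started from $T$.
\item[(ii)] The law of $X$ is a weakly continuous function of $T\in\bS$, and $X$ is a strong Markov process on $\bS$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:coupling} to the root and $k$ of the additional coupled samples, and integrate over the samples. This gives $\sup_{s\le t}|\Phi(\hat X^n_s)-\Phi(X_s)|\to0$ in probability for each Lipschitz polynomial $\Phi$. Countably many such $\Phi$ define a metric for the topology of $\bM$, and the Skorohod topology does not depend on the choice of metric. So $\hat X^n$ converges in distribution to $X$.

For $T_n\in\bS$ this is the continuity in (ii). For $T_n=X_0^n$, the processes $X^n$ and $\hat X^n$ differ by the piecewise linear time change that takes $k/\sqrt n$ to the time of the $k$th cut. This time change tends to the identity locally uniformly in probability, and (i) follows.

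Let $f$ be bounded and continuous, and let $P_t^nf$ and $P_tf$ be the expectations of $f(\hat X^n_t)$ and $f(X_t)$ as functions of the initial tree. We have shown that $P^n_tf(T_n)\to P_tf(T)$ whenever $T_n\to T\in\bS$. Every $T\in\bS$ is a limit of trees $T(\varphi^n)$. By the extended continuous mapping theorem, the Markov property of the chains therefore passes to $X$. Since $P_tf$ is continuous and the paths are right-continuous, $X$ is strong Markov.
\end{proof}

\section{Compactness and metric entropy}
\label{S:GHP}

Let $N(T,\eta)$ be the least number of closed balls of radius $\eta$ that cover the compact tree $T$. For $0<\delta\le1/2$ put
\[
\cI_\delta(T):=\int_0^\delta\frac{\log N(T,\eta)}{\log(1/\eta)}\,\dd\eta .
\]
The next estimate holds for both versions of the dynamics.

\begin{lemma}\label{L:chaining}
Let $T$ be compact, with $\rho\in\supp\nu$ and $H:=\max_x|x|$. Let $m>0$ and $j_0\ge1$ satisfy $t/m\le2^{j_0/2}$. Let $R$ be a deterministic $2^{-j_0}$-dense subtree spanned by finitely many points. On $\{m_t\ge m\}$, outside an event of probability at most $2tH2^{-j_0}$, we have
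\[
\sup_{s\le t}\,\sup_{x\in T^*}d_s(x,R)\le8\cdot2^{-j_0}+24\,\cI_{2^{-j_0}}(T),
\]
and the same bound holds for $d_{s-}$.
\end{lemma}

\begin{proof}
Put $R_{j_0}:=R$ and $N_j:=N(T,2^{-j})$. For $j>j_0$ let $R_j$ be spanned by the centers of $N_j$ balls of radius $2^{-j}$ that cover $T$. In the lattice case, first move each center to the upper end of its edge. Then $R_j$ is $2^{-j}$-dense and $\mu(R_j)\le HN_j$.

Call $c_1\to\cdots\to c_r$ a \emph{$j$-chain} if the cuts are distinct, $c_1$ lies in $R_{j+1}$, and $c_2,\ldots,c_r$ lie outside $R_j$. By \eqref{E:wald}, the conditional probability of an arrow from a given cut to a cut at $v$ is at most $\nu(S_v)/m_t$. We bound $1/m_t$ by $1/m$ and then use the factorial moment measures of the Poisson process and \eqref{E:fubini}. The expected number of $j$-chains of $r$ cuts, on $\{m_t\ge m\}$, is at most
\[
t\,\mu(R_{j+1})\Bigl(\frac tm\int_{T\setminus R_j}\nu(S_v)\,\mu(\dd v)\Bigr)^{r-1}
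\le tHN_{j+1}\,2^{-j(r-1)/2}.
\]
For $r=r_j:=\lceil2j^{-1}\log_2N_{j+1}\rceil+3$ this is at most $tH2^{-j}$. So, outside an event of the stated probability, there is no $j$-chain of $r_j$ cuts for any $j\ge j_0$.

Follow the line of a point of $R_{j+1}$, at any time $s\le t$, until it first meets $R_j$. The cuts it uses form a $j$-chain, so it consists of at most $r_j$ descents in $T$. Each descent has length at most $2^{-j}$, because $R_j$ is $2^{-j}$-dense. For $x\in T^*$ and all large $J$, the line of $x$ meets $R_J$ within distance $2^{-J}$, because $\Pi_t(x)$ is finite. Hence
\[
d_s(x,R)\le\sum_{j\ge j_0}2^{-j}r_j\le\sum_{j\ge j_0}2^{-j}\bigl(4+2j^{-1}\log_2N_{j+1}\bigr).
\]
Finally, the interval $[2^{-j-2},2^{-j-1}]$ contributes at least $2^{-j}(12j)^{-1}\log_2N_{j+1}$ to $\cI_{2^{-j_0}}(T)$. The argument for $d_{s-}$ is identical.
\end{proof}

\begin{theorem}\label{T:GHP}
Let $T\in\Twr$ satisfy $\rho\in\supp\nu$ and $\cI_{1/2}(T)<\infty$.
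\begin{itemize}
\item[(i)] Almost surely, the process $X$ started from $T$ has c\`adl\`ag paths in $\Twr$.
\item[(ii)] If $X_0^n$ is deterministic, converges to $T$ in $\Twr$, and satisfies
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\cI_\delta(X_0^n)=0,
\]
then $X^n$ converges in distribution to $X$ in $D(\R_+,\Twr)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix $t$ and $\eps$. Choose $m$ with $\PP\{m_t<2m\}<\eps$. Then choose $j_0$ so large that Lemma~\ref{L:chaining} applies, its exceptional probability is less than $\eps$, and its bound is less than $\eps/3$. Take a sequence $(z_k)$ dense in $T$, and take $K$ such that $R:=\langle z_1,\ldots,z_K\rangle$ is $2^{-j_0-1}$-dense.

Let $Y_0$ consist of $z_1,\ldots,z_K$ and the points of $R$ whose heights are multiples of $\eps/4$. Let $Y$ consist of $Y_0$ and the candidates of the cuts in $R$. The line of a point of $R$ meets $Y$ within distance $\eps/4$, since it either reaches $Y_0$ or is diverted to a target. So, with probability at least $1-2\eps$, the finite set $Y$ is an $\eps$-net of all the $X_s$ and $X_{s-}$ with $s\le t$.

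As $\eps$ is arbitrary, almost surely such a common finite net exists for every $\eps$. In particular these trees are compact. For $x\in T^*$ and $a\in Y$, the function $s\mapsto d_s(x,a)$ is a right-continuous step function. Lemma~\ref{L:net}, with the diagonal coupling of $\nu$, now shows that $X$ is right-continuous in $\Twr$ with left limits $X_{s-}$.

(ii) Use the coupling of Section~\ref{S:GP} in case (b). By Lemma~\ref{L:coupling}, $\PP\{m_t^n<m\}<2\eps$ for large $n$. By hypothesis we can choose $j_0$ so that it also serves for $T_n:=X_0^n$ when $n$ is large. The subtree $R^n:=\langle z_1^n,\ldots,z_K^n\rangle$ is then $2^{-j_0}$-dense in $T_n$ for large $n$.

Track each $y\in Y_0$, lying on $[\rho,z_k]$ say, by a vertex $y^n\in[\rho_n,z_k^n]$ whose height is closest to $|y|$. Then $y^n\to y$, because any limit point lies in $T$ at the correct distances from $\rho$ and $z_k$. For large $n$ every vertex of $R^n$ has an ancestor in $Y_0^n$ within distance $\eps/3$. With probability tending to one, $Y^n$ contains the candidates of all cuts in $R^n$. So, as in (i), $Y^n$ is an $\eps$-net of every $\hat X^n_s$, $s\le t$, outside an event of probability at most $3\eps+o(1)$.

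Apply Lemma~\ref{L:coupling} to $Y$ together with one additional coupled sample, and use the law of that sample as the coupling of the weights in Lemma~\ref{L:net}. We get
\[
\limsup_{n\to\infty}\PP\Bigl\{\sup_{s\le t}d_{\mathrm{GHP}}(\hat X^n_s,X_s)>3\eps\Bigr\}\le5\eps .
\]
The time change in the proof of Theorem~\ref{T:GP} completes the argument.
\end{proof}

\begin{remark}
Let $\mathbf K\subset\Twr$ consist of the trees with a weight of full support and with finite upper box dimension. For $T\in\mathbf K$ we have $\cI_\delta(T)=O(\delta)$. By Lemma~\ref{L:chaining} and the Borel--Cantelli lemma, for all large $j$ every $X_s$, $s\le t$, lies within $O(2^{-j})$ of $R_j$. As in the proof of (i), $R_j$ has a $2^{-j}$-net for $d_s$ with at most $N_j(H2^j+1)$ points plus one target for each cut in $R_j$. This number is $2^{O(j)}$. Together with Proposition~\ref{P:paths}, this shows that $X$ never leaves $\mathbf K$. Thus $X$ is a strong Markov process with c\`adl\`ag paths in $\Twr$, defined at \emph{every} point of the explicit set $\mathbf K$, and $\bP(\mathbf K)=1$.
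\end{remark}

\section{Sharpness of the hypotheses}
\label{S:sharp}

We first show that no weaker monotone bound on covering numbers can replace the convergence of \eqref{E:intro}. In particular, convergence of the initial trees in $\Twr$ does not by itself give convergence of the chains in $\Twr$.

\begin{proposition}\label{P:sharp}
Let $\psi:\,]0,1/2]\to\R_+$ be non-increasing, with
\[
\int_0^{1/2}\frac{\psi(\eta)}{\log(1/\eta)}\,\dd\eta=\infty .
\]
There is a compact tree $T$, with a weight of full support, such that
\[
\log N(T,\eta)\le\psi(\eta)+\log(1/\eta),\qquad\eta\le1/8,
\]
and such that for each $t>0$ the weight of $X_t$ almost surely has unbounded support. If $X_0^n\to T$ in $\Twr$, then $(X^n_t)_n$ is not tight in $\Twr$ for any $t>0$.
\end{proposition}

\begin{proof}
Put $\psi_j:=\psi(2^{-j})$. Then $\sum_j2^{-j}\psi_j/j=\infty$. Since $\sum_{j\ge i}2^{-j}/j\le2^{1-i}/i$, it follows that $\sum_j2^{-j}(\psi_j-\psi_{j-1})/j=\infty$. For $j\ge2$ set
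\[
a_j:=\min\bigl\{2^j,\lfloor(\psi_j-\psi_{j-1})/(3j)\rfloor\bigr\}.
\]
Then $\sum_j2^{-j}a_j=\infty$ and $\sum_{i\le j}ia_i\le\psi_j/3$. Let $\ell_1\ge\ell_2\ge\cdots$ be the sequence in which $2^{-j}$ appears $a_j$ times. We have $\sum_k\ell_k=\infty$ and $\sum_k\ell_k^2\le1/2$.

Let $T$ be a star centered at $\rho$ whose $k$th \emph{batch} consists of $n_k:=\prod_{i\le k}\ell_i^{-4}$ segments of length $\ell_k$. Share weight $\ell_k^2$ equally among the tips of batch $k$. Spread the remaining weight as a diffuse measure of full support.

Suppose that $2^{-j-1}\le\eta<2^{-j}$ and $\eta\le1/8$. Put $k:=\sum_{i\le j}a_i$ and $n_0:=1$. One ball at the root covers the batches after the $k$th. There are at most $2n_k$ other segments, and each needs at most $1/(4\eta)$ balls. So $N(T,\eta)\le n_k/\eta$. Moreover $\log n_k=4\log2\sum_{i\le j}ia_i\le\psi_j\le\psi(\eta)$, as required.

Fix $t>0$ and a large $k_0$. Let $G_{k_0}$ be the set of segments of batch $k_0$ with no cut by time $t$. For $k>k_0$, let $G_k$ be the set of segments of batch $k$ that have exactly one cut by time $t$, where this cut lies in the lower half and its first trial point is the tip of a segment in $G_{k-1}$. By induction, up to time $t$ the line of such a trial point stays in the segments of $G_{k-1},\ldots,G_{k_0}$. So the trial point is the target. Consequently the tips of $G_k$, which are atoms of $\nu$, have height at least $\frac12\sum_{i=k_0}^k\ell_i$ in $X_t$.

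It remains to show that all the $G_k$ are non-empty with probability tending to one as $k_0\to\infty$. Put $q_k:=\frac12t\ell_ke^{-t\ell_k}$. Given the earlier batches, $\#G_k$ is binomial with parameters $n_k$ and $q_k\ell_{k-1}^2\#G_{k-1}/n_{k-1}$. Define $\beta_{k_0}:=n_{k_0}/2$ and
\[
\beta_k:=\frac{n_k}{2n_{k-1}}\,q_k\ell_{k-1}^2\beta_{k-1}\ge\frac{te^{-t\ell_k}}{4\ell_k}\,\beta_{k-1}\ge2\beta_{k-1},
\]
where the last inequality holds for $k>k_0$ if $k_0$ is large. By Markov's inequality, $\PP\{\#G_{k_0}<\beta_{k_0}\}\le2t\ell_{k_0}$. On $\{\#G_{k-1}\ge\beta_{k-1}\}$ the conditional mean of $\#G_k$ is at least $2\beta_k$, so Chebyshev's inequality bounds the conditional probability of $\{\#G_k<\beta_k\}$ by $2/\beta_k$. These bounds sum to at most $2t\ell_{k_0}+4/n_{k_0}$, which tends to zero.

Finally, by Theorem~\ref{T:GP}, any subsequential limit of $X^n_t$ in $\Twr$ would have the same law in $\bM$ as $X_t$. This is impossible for a compact tree.
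\end{proof}

Compact trees have finite mean height. So the next result shows that Theorem~\ref{T:GP}(i) covers exactly those compact trees for which its conclusion can hold.

\begin{proposition}\label{P:root}
If $T$ is compact and $\rho\notin\supp\nu$, there are initial mappings such that $X_0^n\to T$ in $\bM$ but $(X^n)_n$ is not tight in $D(\R_+,\bM)$.
\end{proposition}

\begin{proof}
By compactness there are finitely many non-trivial segments $\gamma_1,\ldots,\gamma_r$ starting at $\rho$ such that $[\rho,x]$ contains one of them for each $x\in\supp\nu$. Let $p>0$ be the probability that each of them receives a cut by time $1$.

Take finitely supported probability measures $\nu_k\to\nu$ carried by $\supp\nu$, and call their atoms \emph{heavy}. Let $T_k$ consist of the span of the heavy points, the segments $\gamma_i$, and some extra \emph{arms} of length $k$ attached at $\rho$. Take so many arms that, with probability at least $1-p/4$, one of them has no cut by time $1$. Give $T_k$ the weight that is the sum of $(1-\eps-\eps^2)\nu_k$, a mass $\eps$ shared equally among the tips of the arms, and a mass $\eps^2$ at $\rho$. Then $T_k\in\bS$.

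Run $X$ from $T_k$ up to time $1$. The number of cuts is finite, and its law does not depend on $\eps$. Call a cut \emph{total} if all heavy points are above it when it occurs. With probability tending to one as $\eps\to0$, every cut before the first total one has a heavy target. Work on this event.

If each $\gamma_i$ is cut, a total cut must occur, for otherwise the line of a heavy point at time $1$ would never reach the root. At the first total cut, the tips of the arms already cut lie above heavy points, and so belong to the pruned subtree. The weight outside that subtree is therefore carried by the root and the tips of the uncut arms. If there is an uncut arm, the target is one of these tips with probability tending to one as $\eps\to0$. All heavy points then have height at least $k$.

Put $W_k(T'):=\int\min\{|x|/k,1\}\,\nu'(\dd x)$. For a small enough $\eps=\eps_k\le1/k$, we have $W_k(X_s)>1/2$ for some $s<2$ with probability at least $p/2$. This event is open in $D(\R_+,\bM)$, and $T_k\to T$ in $\bM$. By Theorem~\ref{T:GP} and a diagonal argument, there are $X_0^n\to T$ and $k(n)\to\infty$ such that, for large $n$,
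\[
\PP\{W_{k(n)}(X^n_s)>1/2\text{ for some }s<2\}\ge p/3 .
\]
By Dini's theorem, $W_k\downarrow0$ uniformly on compact subsets of $\bM$. So compact containment fails.
\end{proof}

\section{A martingale problem and the Dirichlet form}
\label{S:form}

For $T\in\bS$ and $v\ne\rho$ we have $\nu(S_v)<1$. For a polynomial $\Phi$, define
\[
\cA\Phi(T):=\int\mu(\dd v)\int_{T\setminus S_v}\frac{\nu(\dd w)}{1-\nu(S_v)}\,\bigl(\Phi(T^{v,w})-\Phi(T)\bigr).
\]
The move changes $D_k$ only if some $x_i$ lies in $S_v$. Hence, by \eqref{E:fubini},
\begin{equation}\label{E:bound}
|\Phi(T^{v,w})-\Phi(T)|\le2k\|g\|_\infty\nu(S_v),\qquad|\cA\Phi|\le2k\|g\|_\infty h .
\end{equation}
All our uniqueness statements rest on the next lemma.

\begin{lemma}\label{L:unique}
Let $\lambda>0$ and $\eps\ge0$. Let $\pi$ be a finite signed measure on $\bS$ with $\int h\,\dd|\pi|<\infty$. If
\[
\int\bigl((\lambda+\eps h)\Phi-\cA\Phi\bigr)\,\dd\pi=0
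\]
for every Lipschitz polynomial $\Phi$, then $\pi=0$.
\end{lemma}

\begin{proof}
By \eqref{E:bound} and a monotone class argument in $g$, the identity holds for all polynomials. Suppose that $\pi\neq0$. Normalize $|\pi|$ to be a probability measure, and write $\pi=\sigma|\pi|$ with $\sigma=\pm1$. Sample $T$ from $|\pi|$, and then sample $x_1,x_2,\ldots$ independently from its weight.

Put $L_k:=\mu(\langle x_1,\ldots,x_k\rangle)$, which is a function of $D_k$. The increment $L_{k+1}-L_k$ has the law of $d(x,\langle x_1,\ldots,x_k\rangle)$ for a further sample $x$. This distance decreases to zero and is bounded by the integrable variable $|x|$. Hence
\begin{equation}\label{E:sublinear}
\EE L_k=o(k).
\end{equation}

The identity $1/(1-r)=1+r/(1-r)$ with $r=\nu(S_v)$ gives $\cA\Phi=\cA_0\Phi+\mathcal K\Phi-h\Phi$. Here $\cA_0$ is defined like $\cA$ but without the denominator, and $\mathcal K$ is a positive kernel with total mass $h$. A move at a point $v\notin\langle x_1,\ldots,x_k\rangle$ does not change $D_k$. Using $x_{k+1}$ for $w$, we obtain
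\[
\cA_0\Phi(T)=\EE\bigl[\mathcal Bg-L_k\,g(D_k)\bigm|T\bigr],\qquad
\mathcal Bg:=\int_{\langle x_1,\ldots,x_k\rangle}g(D_k^v)\,\mu(\dd v),
\]
where $D_k^v$ is the matrix computed in $T^{v,x_{k+1}}$ if $x_{k+1}\notin S_v$, and is $D_k$ otherwise. Note that $\mathcal Bg$ is a function of $D_{k+1}$ and that $|\mathcal Bg|\le\|g\|_\infty L_{k+1}$.

Put $M_k:=\EE[\sigma(T)\mid D_k]$ and $\alpha_k:=\EE[L_k|M_k|]$. By the law of large numbers, the sequence $(D_k)$ determines all Lipschitz polynomials at $T$, and hence determines $T$. So $M_k\to\sigma(T)$ almost surely. Let $\Phi_k$ be the polynomial with $g_k(D_k):=\operatorname{sgn}M_k$. Then
\[
\int\cA_0\Phi_k\,\dd\pi=\EE[M_{k+1}\mathcal Bg_k]-\alpha_k\le\alpha_{k+1}-\alpha_k,
\qquad
\int\mathcal K\Phi_k\,\dd\pi\le\EE h(T).
\]
The hypothesis therefore gives
\[
\alpha_{k+1}-\alpha_k\ge\EE\bigl[(\lambda+(1+\eps)h(T))\,\sigma(T)\operatorname{sgn}M_k\bigr]-\EE h(T).
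\]
The right side converges to $\lambda+\eps\EE h(T)\ge\lambda$. So $\alpha_k$ grows at least linearly. Since $\alpha_k\le\EE L_k$, this contradicts \eqref{E:sublinear}.
\end{proof}

\begin{definition}
A c\`adl\`ag process $Z$ in $\bM$ \emph{solves the martingale problem} if the following hold. Almost surely, $Z_s\in\bS$ for almost every $s$ and $\int_0^th(Z_s)\,\dd s<\infty$ for all $t$. For each Lipschitz polynomial $\Phi$, the process $\Phi(Z_t)-\int_0^t\cA\Phi(Z_s)\,\dd s$ is a local martingale.
\end{definition}

\begin{theorem}\label{T:MP}
For every initial law on $\bS$, the process $X$ is the unique solution in law of the martingale problem.
\end{theorem}

\begin{proof}
Along $X$, the quantity $g(D_k)$ is a step function of time. Up to time $t$ it has at most $\sum_i\#C_t(x_i)$ jumps. By Lemma~\ref{L:cluster} and Fubini's theorem, $\Phi(X_t)-\Phi(X_0)$ is the absolutely convergent sum of $\Phi(X_\tau)-\Phi(X_{\tau-})$ over the cuts with time $\tau\le t$.

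At a cut with position $v$ we have $X_\tau=(X_{\tau-})^{v,w}$, where $w$ is the first trial point outside the subtree above $v$. The tree $X_{\tau-}$ is predictable, and has length measure $\mu$ and weight $\nu$. The compensation formula for Poisson processes, with \eqref{E:bound} and Proposition~\ref{P:paths}, shows that $X$ is a solution.

Now let $Z$ be any solution and fix $\lambda,\eps>0$. Put $\Lambda_t:=\int_0^t(\lambda+\eps h(Z_s))\,\dd s$. Integration by parts shows that
\[
e^{-\Lambda_t}\Phi(Z_t)+\int_0^te^{-\Lambda_s}\bigl((\lambda+\eps h)\Phi-\cA\Phi\bigr)(Z_s)\,\dd s
\]
is a local martingale, and it is bounded by \eqref{E:bound}. So the finite measure $\pi_Z:=\EE\int_0^\infty e^{-\Lambda_s}\delta_{Z_s}\,\dd s$ satisfies
\[
\int\bigl((\lambda+\eps h)\Phi-\cA\Phi\bigr)\,\dd\pi_Z=\EE\Phi(Z_0),\qquad\int h\,\dd\pi_Z\le1/\eps .
\]
By Lemma~\ref{L:unique}, the law of $Z_0$ determines $\pi_Z$. Let $\eps\downarrow0$, invert the Laplace transform, and use right-continuity: the law of $Z_0$ determines that of each $Z_t$. A solution remains a solution when it is reweighted by a bounded probability density depending on its past up to some time and then shifted by that time. So the finite-dimensional distributions are determined inductively, as in \cite[Theorem 4.4.2]{EK}.
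\end{proof}

We now recall what we need from Section 7 of the arXiv version of \cite{EL}. Let $\mathbf J$ be the image of the measure $\bP(\dd T)\,\mu(\dd v)\,\nu(\dd w\mid T\setminus S_v)$ under the map $(T,v,w)\mapsto(T,T^{v,w})$. It is shown there that $\mathbf J$ is symmetric. Put
\[
\cE(f,u):=\int\mathbf J(\dd T',\dd T'')\,(f(T'')-f(T'))(u(T'')-u(T')),
\]
and let $\cD^*(\cE)$ be the set of $f\in L^2(\bP)$ with $\cE(f,f)<\infty$. Let $\Delta(T',T'')$ be the infimum of those $\eps$ for which there are root-preserving Borel maps in both directions that have distortion at most $\eps$ and carry each weight to within Prohorov distance $\eps$ of the other. The bounded $\Delta$-Lipschitz functions belong to $\cD^*(\cE)$, and $\cD(\cE)$ is their closure. The main theorem of \cite{EL} says that $\cE$ is a Dirichlet form on both domains, and that $(\cE,\cD(\cE))$ is the form of a recurrent $\bP$-symmetric Hunt process on $\Twr$.

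Under $\bP$ the weight has full support and $h\in L^2(\bP)$. Also $\cI_{1/2}<\infty$ almost surely, because the bridge is H\"older continuous.

\begin{theorem}\label{T:form}
\begin{itemize}
\item[(i)] The operator $\cA$ on Lipschitz polynomials is essentially self-adjoint in $L^2(\bP)$, and $\cD(\cE)=\cD^*(\cE)$.
\item[(ii)] For $\bP$-almost every initial tree, the Hunt process of \cite{EL} has the same law as $(X_{2t})_{t\ge0}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The Lipschitz polynomials form an algebra that contains the constants and generates the Borel sets on the trees of full support. So they are dense in $L^2(\bP)$. By the coupling characterization of the Prohorov distance, they are $\Delta$-Lipschitz, and hence lie in $\cD(\cE)$. For such a $\Phi$ and $u\in\cD^*(\cE)$, the symmetry of $\mathbf J$ gives
\[
\cE(\Phi,u)=-2\int u\,\cA\Phi\,\dd\bP .
\]
The integrals converge absolutely by \eqref{E:bound}, since $uh\in L^1(\bP)$. So $\cA$ is symmetric and non-positive, and the generators of both forms extend $2\cA$.

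If $u\in L^2(\bP)$ is orthogonal to every $\Phi-\cA\Phi$, then Lemma~\ref{L:unique} with $\pi=u\bP$ gives $u=0$. Thus $\cA$ is essentially self-adjoint. The two generators therefore agree, and so do the two forms.

(ii) Start the Hunt process from $f\bP$, where $f$ is a bounded probability density, and run it at half speed. Its law at each time is at most $\|f\|_\infty\bP$, and its generator extends $\cA$. So its image in $\bM$ solves the martingale problem. By Theorem~\ref{T:MP}, this image has the law of $X$ started from $f\bP$.

As $f$ is arbitrary, the two laws on $D(\R_+,\bM)$ agree for $\bP$-almost every initial tree. For almost every initial tree, both processes have weights of full support at all rational times, and both have c\`adl\`ag paths in $\Twr$. So the laws agree on $D(\R_+,\Twr)$.
\end{proof}

\begin{corollary}\label{C:conserved}
Let $\mathfrak l(T):=\limsup_{\eps\downarrow0}\sqrt\eps\,\kappa_\eps(T)$, where $\kappa_\eps(T)$ is the number of components of $T\setminus\{\rho\}$ with weight greater than $\eps$. If $X_0$ has law $\bP$, then $\mathfrak l(X_t)=\mathfrak l(X_0)$ almost surely for each $t$. In particular, the process of \cite{EL} is not ergodic.
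\end{corollary}

\begin{proof}
A move changes $\kappa_\eps$ by at most two, so it does not change $\mathfrak l$. Hence $u:=\mathbf 1\{\mathfrak l\le a\}$ belongs to $\cD^*(\cE)=\cD(\cE)$ and $\cE(u,u)=0$. So the semigroup fixes $u$, for every $a$. Under $\bP$ the components correspond to the excursions of the bridge. By L\'evy's formula, $\mathfrak l$ is a constant multiple of the local time of the bridge at zero, which is not degenerate.
\end{proof}

\section{Random mappings}
\label{S:mappings}

Let $\mathbf Q$ be the law of the Brownian continuum random tree, that is, of the tree coded by twice a standard Brownian excursion. It is singular with respect to $\bP$, because the root has degree one under $\mathbf Q$ and infinite degree under $\bP$.

\begin{theorem}\label{T:main}
The following convergences hold in distribution in $D(\R_+,\Twr)$.
\begin{itemize}
\item[(i)] Let $\varphi_0$ be a uniform acyclic mapping of $[n]$. Then $X^n$ converges to $X$ with initial law $\mathbf Q$, and this process is stationary and reversible.
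\item[(ii)] Let $\varphi_0$ be obtained from a uniform mapping of $[n]$ by turning every periodic point into a fixed point. Then $(X^n_{2t})_{t\ge0}$ converges to the Hunt process of \cite{EL} with initial law $\bP$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), $X_0^n$ comes from a uniform tree on $\{0,\ldots,n\}$, and its contour function converges after rescaling to twice a Brownian excursion \cite{Ald}. In case (ii), the contour function is the mapping walk of Aldous and Pitman, which converges to twice a reflected Brownian bridge \cite{AP}. So $X_0^n$ converges in distribution in $\Twr$, with limit law $\mathbf Q$ or $\bP$. Both limits almost surely satisfy the hypotheses on $T$ in Theorem~\ref{T:GHP}. We claim that
\begin{equation}\label{E:cover}
\EE N(X_0^n,\eta)\le C\eta^{-2},\qquad0<\eta\le1/2,
\end{equation}
where $C$ and $c$ denote absolute constants.

For an integer $1\le x\le n$, let $V(x)$ be the number of non-root vertices that have a descendant $x$ generations above them. In case (i), Cayley's and Stirling's formulas show that the expected number of non-root vertices whose subtree has $k$ vertices is
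\[
\binom nk\frac{k^{k-1}(n+1-k)^{n-k}}{(n+1)^{n-1}}\le\frac{Cn^{3/2}}{k^{3/2}(n+1-k)^{1/2}} .
\]
Given its vertex set, such a subtree is a uniform rooted labeled tree. By \cite{ADJ}, its height is at least $x$ with probability at most $Ce^{-cx^2/k}$. Summing separately over $k\le n/2$ and $k>n/2$ gives
\[
\EE V(x)\le Cn/x+C\sqrt n\,e^{-cx^2/n}\le Cn/x .
\]

In case (ii) we use Joyal's bijection \cite{Joy}, as in \cite{AMP}. It matches the trees attached to the periodic points of a uniform mapping with the trees attached to the path between two uniform vertices of a uniform tree on $[n]$. Root the latter tree at one end of the path. The subtree of each $i\in[n]$ in $T(\varphi_0)$ is then contained in its subtree in the uniform tree. So again $\EE V(x)\le Cn/x$.

Put $\theta:=n^{-1/2}$. Among the vertices counted by $V(x)$, keep those whose generation lies in the least populated residue class modulo $x$. Together with the root they form a $3x\theta$-net with at most $1+V(x)/x$ points. Taking $x=\lfloor\eta/(3\theta)\rfloor$ proves \eqref{E:cover} for $\eta\ge3\theta$. For smaller $\eta$, use $N(X_0^n,\eta)\le n\lceil\theta/\eta\rceil$.

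By \eqref{E:cover} and Jensen's inequality, the variables
\[
\Xi_n:=\int_0^{1/2}\eta^{-1/2}\log N(X_0^n,\eta)\,\dd\eta
\]
have bounded expectations. Also $\cI_\delta(X_0^n)\le\delta^{1/2}\,\Xi_n/\log2$. Every subsequence has a further subsequence along which $(X_0^n,\Xi_n)$ converges in distribution, and by Skorohod's representation we may take this convergence to be almost sure. Theorem~\ref{T:GHP}(ii) then applies conditionally on the initial trees. This proves that $X^n$ converges to $X$ in both cases.

The transition matrix of the chain is symmetric. So in case (i) the chain is stationary and reversible, and these properties pass to the limit. In case (ii) the limit is identified by Theorem~\ref{T:form}.
\end{proof}

\end{document}
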